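# The statistical and computational complexity of finding groups of concomitant extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic problem of multivariate extreme value statistics is to find the maximal groups of variables that can be extreme simultaneously. We determine its minimax sample complexity in high dimension, up to constants. We assume no parametric model and impose no structure on the number, sizes or overlaps of the groups. If every group has joint tail coefficient at least $\gamma\ge 1/d$ and the second-order exponent is $\rho$, the answer for small $\gamma$ is
$$\gamma^{-1-1/\rho}\,\log d\;\frac{\log(1/\gamma)}{\log\log(1/\gamma)}.$$
The last factor is the price of overlap. With $\gamma^{-\kappa}$ times as many observations, the groups can be found in time polynomial in $d$, with exponent of order $1/(\rho\kappa)$. Under the exponential time hypothesis this order is optimal. We also recover all extreme directions, maximal or not, in polynomial time from a number of observations logarithmic in $d$.

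## 1. The problem and previous results

Let $Y\in\mathbb R^d$ have unknown continuous margins $F_j$, and put $U_j=1-F_j(Y_j)$. Assume that $(1/U_j)_{j\le d}$ is regularly varying with exponent measure $\Lambda$, normalised by $\Lambda\{x_j\ge1\}=1$. An inequality such as $U_T\le u$ is required of every coordinate in $T$. For nonempty $T\subseteq[d]$ define
$$C_T(u)=P(U_T\le u),\qquad \chi_T=\lim_{u\downarrow0}\frac{C_T(u)}u=\Lambda\{x_T\ge1\},\qquad \omega_T=\Lambda\{x_T\ge1,\ x_{T^c}=0\}.$$

The *extreme directions* are the members of $\mathcal E=\{I:\omega_I>0\}$. They index the faces of the simplex charged by the angular measure. The maximal members of $\mathcal E$ form the family $\mathcal M$ of *groups of concomitant extremes*. We have $\chi_T>0$ exactly when $T$ lies in a group, and $\chi_I=\omega_I$ for $I\in\mathcal M$. Since $\sum_{I\ni j}\omega_I\le1$ for each $j$,
$$\#\{I:\omega_I\ge\gamma\}\le d/\gamma. \tag{1}$$
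The problem is to recover $\mathcal M$ from $n$ independent copies of $Y$.

**Clustering.** Fomichov and Ivanovs [8] show that spherical $k$-principal-components clustering of the exact angular law has an optimum with one centroid in each group. They assume disjoint groups, a known number $k$ of groups, and an eigenvalue condition. The empirical centroids are consistent in fixed dimension [11]. In [8], overlapping groups are treated only numerically, and a theory for choosing $k$ is posed as an open problem.

**General overlaps.** Goix, Sabourin and Clémençon [9] bound the error in the masses of thickened faces, with a bound that grows polynomially in $d$. Chiapino, Sabourin and Segers [7] give tests in fixed dimension for a search that visits every subset of every group. Further methods appear in [14, 15, 18]. Butsch and Fasen-Hartmann [6] consistently estimate the number of directions as $d\to\infty$, when the directions lie in a fixed block of coordinates.

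**Exact recovery in high dimension.** This is known for disjoint blocks [4]. It is also known for max-linear tail dependence in which every group has a *pure variable*, belonging to no other group [2, 3]. The guarantee of Boulin and Bücher [3], which uses $k$ upper order statistics, requires the pairwise bias plus $\sqrt{\log d/k}$ to be small compared with the least loading $\gamma$. For bias $B(k/n)^\rho$, this means $n\gtrsim B^{1/\rho}\gamma^{-2-1/\rho}\log d$.

These high-dimensional results use pairwise dependence, which does not determine $\mathcal M$ in general. To my knowledge, for general groups there was no recovery guarantee with $d\gg n$, no minimax lower bound, and no computational lower bound.

## 2. Results

Throughout, $0<\gamma\le1/4$, $0<\rho\le1$, $B\ge2$, $d\ge1/\gamma$ and $2\le D\le d$. Let $N(j)=\{j':\chi_{\{j,j'\}}>0\}$, so that $j\in N(j)$. Let $\mathcal P=\mathcal P(d,D,\gamma,\rho,B)$ be the class of laws as above that satisfy:

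- **(A1)** $\chi_I\ge\gamma$ for all $I\in\mathcal M$.
- **(A2)** $|C_T(u)-\chi_Tu|\le Bu^{1+\rho}$ for all nonempty $T$ and all $0<u\le1$.
- **(A3)** $|N(j)|\le D$ for all $j$.

Condition (A2) is the usual second-order condition, required only on the diagonal. Condition (A3) measures sparsity and is vacuous when $D=d$. Put
$$\ell=\log d,\qquad L=\log(1/\gamma),\qquad \xi=\frac{L\log D}{\ell},$$
$$n_0=B^{1/\rho}\gamma^{-1-1/\rho}\,\ell,\qquad n^*=n_0\Big(1+\frac{\xi}{\log(2+\xi)}\Big).$$

**Theorem 1 (minimax sample complexity).** There are $c_\rho,C_\rho>0$, depending only on $\rho$, with the following properties.

(a) If $n\ge C_\rho n^*$, the rank-based estimator of Section 3 equals $\mathcal M$ with probability at least $1-1/d$ under every law in $\mathcal P$.

(b) Suppose $D\ge L^2$ and $n\le c_\rho n^*$. For every estimator, even one that knows the margins, there is a law in $\mathcal P$ under which it equals $\mathcal M$ with probability at most $\exp(-d^{1/4}/6)$.

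(c) On the subclass where every group has a pure variable, the sample complexity in the same sense is of order $n_0$. The same is true for disjoint groups. The upper bound here needs (A2) only for pairs and is attained in polynomial time.

For $D=d$ we have $\xi=L$, which gives the formula in the abstract. The number of groups is an output of the estimator. Part (c) improves the sample size required for group recovery in [3] by a factor $1/\gamma$.

We use the randomised exponential time hypothesis (ETH) in the following form, equivalent to the usual one by the sparsification lemma [10]: for some $c_1>0$, no bounded-error randomised algorithm decides 3-SAT with $m$ clauses in time $O(2^{c_1m})$. Algorithms receive the data as ranks or to $O(\log d)$ bits of precision.

**Theorem 2 (time against sample size).**

(a) Let $\kappa>0$. If $n\ge C_{\rho,\kappa}\gamma^{-\kappa}n_0$, then $\mathcal M$ can be recovered with probability at least $1-1/d$, uniformly over $\mathcal P$, in time $O(n\log n\cdot d^{15}D^{1/(\rho\kappa)})$.

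(b) Assume ETH. There is $c>0$ such that the following holds for all fixed $\rho$, $B$ and $0<\kappa\le c/5$. Take $D=d$ and $\gamma=1/d$. No randomised algorithm using $O(\gamma^{-\kappa}n_0)$ observations and time $O(d^{c/(\rho\kappa)})$ recovers $\mathcal M$ with probability at least $2/3$, uniformly over $\mathcal P$, for all large $d$.

In particular, under ETH no polynomial-time algorithm attains the minimax rate.

For non-maximal directions we use the following conditions, where $0<\theta\le1$.

- **(E1)** $\omega_I\ge\gamma$ for all $I\in\mathcal E$.
- **(E2)** $\Lambda\{x_j\ge1,\ 0<x_{j'}<\theta\}\le\gamma^3/64$ for all $j\ne j'$.
- **(E3)** For all disjoint $T\neq\emptyset$ and $W$, and all $0<u\le w\le1$,
$$\big|P(U_T\le u,\ U_W>w)-u\Lambda\{x_T\ge1,\ x_W<u/w\}\big|\le B(1+|W|)w^{1+\rho}.$$

Every $\Lambda$ satisfies (E2) for some $\theta>0$. The case $W=\emptyset$, $w=u$ of (E3) is (A2).

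**Theorem 3 (all extreme directions).** Under (E1)–(E3), if
$$n\ge C_\rho B^{1/\rho}\gamma^{-1-3/\rho}\theta^{-1-1/\rho}\log d,$$
then $\mathcal E$ can be recovered from the ranks with probability at least $1-1/d$, in time $n\log n\cdot d^{O(1)}$.

The bias conditions hold with dimension-free constants for the standard models.

**Proposition 4.** Every max-stable law, in every dimension, satisfies (E3), and hence (A2), with $B=3$ and $\rho=1$.

Since (E3) is preserved under mixing copulas, this also covers mixtures such as the overlapping example of [8]. Here are two consequences.

*Max-linear models.* Let $Y_j=\max_aA_{ja}Z_a$ with independent unit Fréchet factors, row sums $1$, and nonzero entries at least $\gamma$. Then (E1) and (E2) hold with $\theta=\gamma$. All column supports of $A$ are therefore recovered in polynomial time from $O(\gamma^{-6}\log d)$ observations. No pure variables are needed, supports may be nested, and there may be more factors than variables.

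*Hüsler–Reiss groups.* Suppose a group $I$ carries at least $p$ times a Hüsler–Reiss exponent measure with variogram entries at most $\Gamma$. For a centred Gaussian vector $G$ with variances at most $\Gamma$, Jensen's inequality gives
$$\chi_I\ge p\,E\min_{j\in I}e^{G_j-\operatorname{Var}(G_j)/2}\ge p\,e^{-\Gamma/2-\sqrt{2\Gamma\log|I|}}.$$
For fixed $p$ and $\Gamma$, arbitrarily overlapping groups of this kind and of size at most $s$ are thus recovered from $s^{o(1)}\log d$ max-stable observations.

The lower bounds concern the nonparametric class $\mathcal P$, not its max-stable subclass. I do not claim that the exponents in Theorem 3, or any numerical constants, are optimal.

## 3. The estimator and the upper bounds

When $d\gg n$, a single observation can be extreme in many unrelated coordinates, so it need not resemble any group. We remove these coordinates by intersecting a few observations. Using intersections to generate candidate patterns is due to Shah and Meinshausen [17], and the exponent in Theorem 2(a) has the same form as theirs. To reach the optimal rate, we generate candidates at a more extreme threshold than the one at which we test them.

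Split the sample into two halves. In Sections 3 and 4, $n$ denotes the size of each half. For a row $i$ of either half, let $S_i(t)$ be the set of $j$ for which $Y_{ij}$ is among the $t$ largest entries of column $j$ in that half. Fix an integer $1\le r\le2\ell$, and put
$$a=\lceil256\ell/\gamma\rceil,\qquad K=\binom ar,\qquad b=\lceil48\gamma^{-1}\log(d^4K)\rceil.$$
A set $T$ *passes* if $T\subseteq S_i(b)$ for at least $\gamma b/8$ rows of the second half.

1. Let $\hat N(j)=\{j':\{j,j'\}\text{ passes}\}$.
2. For each $j$, and each choice of $r$ distinct rows among the top $a$ rows of column $j$ in the first half, form the *candidate* $\hat N(j)\cap S_{i_1}(a)\cap\dots\cap S_{i_r}(a)$.
3. Return each candidate that passes and has no passing one-element extension.

There are at most $dK$ candidates. A candidate and all its extensions can be tested in time $O(nd)$. The total time is $O(nd\log n+nd^2K)$.

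We use two Chernoff bounds for a binomial variable $X$:
$$P(X\le\mu/2)\le e^{-\mu/8}\ \text{ if }EX\ge\mu,\qquad P(X\ge2\mu)\le e^{-\mu/3}\ \text{ if }EX\le\mu.$$
Apply them to each column. For $t\le n/2$, outside an event of probability $2de^{-t/6}$,
$$U_{ij}\le \frac t{2n}\ \Longrightarrow\ j\in S_i(t)\ \Longrightarrow\ U_{ij}\le\frac{2t}n\qquad\text{for all }i,j. \tag{2}$$
We use (2) at most three times, always with $t\ge768\ell$, so its total failure probability is below $d^{-2}$.

**Lemma 5 (isolation).** Let $u=a/(2n)$ and $I\subseteq R\subseteq[d]$. Let $G\subseteq\{U_I\le u\}$ be an event determined by one observation, with
$$P(G)\ge\gamma u/2,\qquad P(U_j\le4u\mid G)\le\tfrac12|R|^{-1/r}\quad(j\in R\setminus I).$$
With probability at least $1-d^{-4}$, there are $r$ distinct rows satisfying $G$ such that no $j\in R\setminus I$ has $U_{ij}\le4u$ in all of them. If (2) holds for $t=a$, these rows satisfy $R\cap\bigcap_iS_i(a)=I$.

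*Proof.* Start with $Z=R\setminus I$ and read the rows in order. Call row $i$ a success if it satisfies $G$ and the set $Z'=\{j\in Z:U_{ij}\le4u\}$ has size at most $|R|^{-1/r}|Z|$. After a success, replace $Z$ by $Z'$.

By Markov's inequality, each row is a success with conditional probability at least $P(G)/2$, given the past. The number of successes therefore dominates a binomial variable of mean $\gamma a/8$. It is at least $\gamma a/16\ge r$, except with probability $e^{-\gamma a/64}\le d^{-4}$. After $r$ successes, $|Z|\le|R\setminus I|/|R|<1$. ∎

**Proposition 6.** The estimator equals $\mathcal M$ with probability at least $1-1/d$, uniformly over $\mathcal P$, if
$$n\ge2(32B/\gamma)^{1/\rho}\max\{b,\ aD^{1/(\rho r)}\}. \tag{3}$$

*Proof.* Condition (3) says that
$$B(2b/n)^\rho\le\gamma/32,\qquad B(2a/n)^\rho\le\gamma D^{-1/r}/32.$$

*Tests.* Fix $T$. If $\chi_T>0$, then $\chi_T\ge\gamma$, and the number of rows with $U_T\le b/(2n)$ has mean at least $\gamma b/4$. If $\chi_T=0$, the number of rows with $U_T\le2b/n$ has mean at most $\gamma b/16$. In either case this count falls on the wrong side of $\gamma b/8$ with probability at most
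$$e^{-\gamma b/48}\le d^{-4}K^{-1}. \tag{4}$$
Otherwise, given (2), $T$ passes exactly when $\chi_T>0$.

Consider the list of all pairs, all candidates formed with $N(j)$ in place of $\hat N(j)$, and all one-element extensions of these candidates. It has at most $2d^2K$ members and depends only on the first half. By (4), outside an event of probability $2d^{-2}$ and the failure of (2), every test on the list is correct. In that case $\hat N=N$, so the list contains every set the estimator tests, and every returned set belongs to $\mathcal M$.

*Candidates.* Fix $I\in\mathcal M$ and $j\in I$. Apply Lemma 5 with $R=N(j)$ and $G=\{U_I\le u\}$. By (A1) and (A2), $P(G)\ge\gamma u/2$. For $j'\notin I$, maximality gives $\chi_{I\cup\{j'\}}=0$, so
$$P(U_{j'}\le4u\mid G)\le\frac{B(4u)^{1+\rho}}{\gamma u/2}\le\tfrac14D^{-1/r}.$$
By (1) there are at most $d^2$ groups. Outside a further event of probability $d^{-2}$, they are all candidates and hence are all returned.

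The total failure probability is at most $4d^{-2}\le1/d$. ∎

*Remark.* If (A1) is dropped, take $D=d$ and replace $\hat N(j)$ by $[d]$. The same proof shows that every group with $\chi_I\ge\gamma$ is returned, and that every returned set has $\chi_T>0$.

**Proof of Theorems 1(a) and 2(a).** Since $r\le2\ell$,
$$K\le(ea/r)^r\le\gamma^{-r}(257e/2)^{2\ell}\le\gamma^{-r}d^{12}. \tag{5}$$
Hence $b=O((\ell+rL)/\gamma)$. For $z\ge e^{1/\rho}$, choose $r=\lceil\log D/(\rho\log z)\rceil$. Then
$$r\le2\ell,\qquad D^{1/(\rho r)}\le z,\qquad rL/\ell\le1+\xi/(\rho\log z).$$
So (3) holds when $n\ge C_\rho n_0(z+\xi/\log z)$.

Taking $z=e^{1/\rho}\sqrt{2+\xi}$ proves Theorem 1(a). Taking $z=e^{1/\rho}\gamma^{-\kappa}$ gives $\xi/\log z\le1/\kappa$ and $\gamma^{-r}\le dD^{1/(\rho\kappa)}$. With (5), this proves Theorem 2(a). ∎

**Upper bound in Theorem 1(c).** Run Step 1 alone, with $K=1$ in the definition of $b$. By (4) it finds every $N(j)$ once $n\ge C_\rho n_0$. Each $N(j)$ is the union of the groups containing $j$, and each group equals $N(j)$ for any of its pure variables. The groups are therefore the minimal sets among the $N(j)$. ∎

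## 4. Proof of Theorem 3

Take $r=\lceil\ell/L\rceil\le2\ell$. By (5), $K\le d^{14}$, so $a$ and $b$ are both of order $\ell/\gamma$. Put $b'=\lceil4b/\theta\rceil$.

Form the candidates as in Step 2, with $[d]$ in place of $\hat N(j)$, and process them in order of decreasing size. For a candidate $T$, put
$$\hat W(T)=\{\min(I\setminus T):I\supsetneq T\text{ has already been accepted}\}.$$
Accept $T$ if at least $\gamma b/8$ rows of the second half satisfy both $T\subseteq S_i(b)$ and $\hat W(T)\cap S_i(b')=\emptyset$. This takes time $n\log n\cdot d^{O(1)}$.

Let $W(T)=\{\min(I\setminus T):I\in\mathcal E,\ I\supsetneq T\}$. At most $1/\gamma$ directions contain a given variable, so $|W(T)|\le1/\gamma$.

Let $T'\supseteq T$ be disjoint from $W(T)$, and let $u\le\theta w$. Consider the set $\{x_{T'}\ge1,\ x_{W(T)}<u/w\}$. Almost every point in it whose support strictly contains $T$ has $0<x_j<\theta$ for some $j\in W(T)$. By (E2), such points have total mass at most $\gamma^2/64$. The other points have total mass $\omega_T\mathbf 1\{T'=T\}$.

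All levels used below satisfy $u\asymp\ell/(\gamma n)$, $w\asymp u/\theta$ and $u\le\theta w$. For $C_\rho$ large enough, the assumed sample size ensures that $w\le1$ and that the error in (E3) is at most $\gamma^2u/64$. Therefore
$$\big|P(U_{T'}\le u,\ U_{W(T)}>w)-u\,\omega_T\mathbf 1\{T'=T\}\big|\le\gamma^2u/32. \tag{6}$$

*Candidates.* For $I\in\mathcal E$, take $u=a/(2n)$ and
$$G=\{U_I\le u,\ U_{W(I)}>4u/\theta\}.$$
By (6), $P(G)\ge\gamma u/2$. For $j\notin I$, the event $G\cap\{U_j\le4u\}$ is empty if $j\in W(I)$. Otherwise it has probability at most $\gamma^2u/8$, by (6) at level $4u$. Thus
$$P(U_j\le4u\mid G)\le\gamma/4\le\tfrac12d^{-1/r}.$$
By Lemma 5 with $R=[d]$ and by (1), all members of $\mathcal E$ are candidates, outside an event of probability $d^{-2}$ and the failure of (2).

*Tests.* Suppose $\hat W(T)=W(T)$. By (2) for $b$ and $b'$, the count used to test $T$ lies between the numbers of rows in
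$$\{U_T\le b/(2n),\ U_{W(T)}>2b'/n\}\quad\text{and}\quad\{U_T\le2b/n,\ U_{W(T)}>b'/(2n)\}.$$
By (6), the first number has mean at least $\gamma b/4$ if $T\in\mathcal E$. The second has mean at most $\gamma b/16$ if $T\notin\mathcal E$. By (4), the relevant number is on the correct side of $\gamma b/8$ for all candidates, except with probability $d^{-3}$.

Induction along the processing order now shows that $\hat W(T)=W(T)$ at every step, and that exactly $\mathcal E$ is accepted. The total failure probability is below $1/d$. ∎

## 5. Proof of Proposition 4

If $w>1/2$, both terms on the left of (E3) lie in $[0,w]$, and the bound is immediate. Let $w\le1/2$, and put $t=-\log(1-u)$ and $s=-\log(1-w)$. Then $0\le t-u\le u^2$ and $0\le s-w\le w^2$.

On the unit Fréchet scale, $Y$ is the coordinatewise maximum of a Poisson process with intensity $\Lambda$. The event in (E3) is $H=\{Y_T\ge1/t,\ Y_W<1/s\}$. Put $Z=\{x_T\ge1/t,\ x_W<1/s\}$ and $z=\Lambda(Z)\le t$.

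Fix $j_0\in T$. Suppose $H$ occurs and no point lies in $Z$. Then some point $x$ has $x_{j_0}\ge1/t$ and a first coordinate $j\in T$ with $x_j<1/t$, and another point reaches $1/t$ in that coordinate. Mecke's formula gives
$$P(H)\le z+tu\le z+2w^2.$$

Conversely, $H$ occurs if some point lies in $Z$ and no point reaches $1/s$ in any coordinate of $W$. These events concern disjoint regions, so
$$P(H)\ge(1-e^{-z})(1-|W|w)\ge z-(2+|W|)w^2.$$

Finally, homogeneity and the normalisation of the margins give
$$\big|z-\Lambda\{x_T\ge1/u,\ x_W<1/w\}\big|\le\chi_T(t-u)+|W|(s-w)\le(1+|W|)w^2.$$
Adding the errors proves the claim. ∎

## 6. Hiding a group

Both lower bounds use the same construction. Put
$$u_0=(4\gamma/B)^{1/\rho}\le\tfrac12,\qquad g(y)=\min\{1,(y/u_0)^\rho\}.$$
For a finite measure $\nu$ on the subsets of a finite set $V$, write $|\nu|$ for its total mass and $f_\nu(T)=\nu\{S:S\supseteq T\}$.

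Let $(\nu_y)_{0<y<1}$ be such measures, with $f_{\nu_y}(\{j\})=1$ for all $j$ and $y$. Take a Poisson process of *shocks* $(y,S)$ with intensity $\nu_y(dS)\,dy/(1-y)$. Define
$$U_j=\min\{y:(y,S)\text{ is a shock and }j\in S\},\qquad Y_j=1-U_j.$$
Each $U_j$ is uniform. This is a time-inhomogeneous version of the Marshall–Olkin model [13].

**Lemma 7.** Suppose that $\nu_y=\nu_0$ for all small $y$, and that $|f_{\nu_y}(T)-f_{\nu_0}(T)|\le2\gamma g(y)$ for all $y$ and all nonempty $T$. Then the law is regularly varying, $\chi_T=f_{\nu_0}(T)$, and (A2) holds.

*Proof.* As $u\downarrow0$,
$$u^{-1}P(U_j\le ut_j\text{ for some }j)\longrightarrow\sum_{S\neq\emptyset}\nu_0(S)\max_{j\in S}t_j.$$
This gives regular variation.

Fix $j_0\in T$. The first shock containing $j_0$ has law $\mathbf 1\{j_0\in S\}\nu_y(dS)\,dy$. If it has $y\le u$ and contains $T$, then $U_T\le u$. If it has $y\le u$ and misses some $j\in T$, then $U_T\le u$ requires another shock to cover $j$ by time $u$. This has conditional probability at most $u$. Hence
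$$0\le C_T(u)-\int_0^uf_{\nu_y}(T)\,dy\le u^2.$$
It follows that
$$|C_T(u)-uf_{\nu_0}(T)|\le2\gamma u(u/u_0)^\rho+u^2\le Bu^{1+\rho}.\qquad∎$$

Concatenating independent vectors preserves (A1)–(A3), because a set meeting two of them has $C_T(u)\le u^2$.

Now partition $V$ into $q\ge2$ blocks $V_1,\dots,V_q$, each of size $M\ge2$. A set is *spanning* if it meets every block. It is a *transversal* if it has exactly one element in each block. For $A\subseteq[q]$, let $\mu^A$ be the image of $\mu$ under deletion of the blocks indexed by $A$. Inclusion–exclusion gives
$$\sum_{A\subseteq[q]}(-1)^{|A|}f_{\mu^A}(T)=f_\mu(T)\,\mathbf 1\{T\text{ is spanning}\}. \tag{7}$$
This identity lets us add many decoy shocks without violating (A2) on the non-spanning sets.

**Lemma 8 (planting).** Let $J$ be a transversal and let $0<v<1$. Let $\mu_y$ (for $y>v$) and $\mu_*$ be measures bounded above by a measure $\bar\mu$ with $|\bar\mu|+\gamma\le2^{-q}$. Assume:

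- (i) $f_{\mu_y}(J)=\gamma$, and $f_{\mu_y}(J')\le2\gamma g(y)$ for every other transversal $J'$.
- (ii) $|\mu_*|=f_{\mu_*}(J)=\gamma$, and $f_{\mu_*}(\{j\})\le\gamma g(v)$ for $j\notin J$.

Put $\sigma=\bar\mu+\gamma\delta_V$ and
$$\nu_y'=\begin{cases}\displaystyle\mu_y+\sum_{A\ne\emptyset}\big(\sigma+(-1)^{|A|}\mu_y\big)^A,&y>v,\\[3mm]\displaystyle\gamma\delta_J+\sum_{A\ne\emptyset}\big(\sigma+(-1)^{|A|}\mu_*\big)^A,&y\le v.\end{cases} \tag{8}$$
Obtain $\nu_y$ by adding a *filler* mass $1-f_{\nu'_y}(\{j\})$ at each singleton $\{j\}$. Then every filler mass is at least $1/2$, the resulting law satisfies (A1) and (A2), and
$$\mathcal M=\{J,\ V\setminus V_1,\dots,V\setminus V_q\}.$$

*Proof.* Every term of (8) is nonnegative. Put $F(T)=\sum_{A\ne\emptyset}f_{\sigma^A}(T)$. By (7) and (ii), the values of $f_{\nu_y'}(T)$ for nonempty $T$ are as follows.

| | $T$ spanning | $T$ not spanning |
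|---|---|---|
| $y>v$ | $f_{\mu_y}(T)$ | $F(T)$ |
| $y\le v$ | $\gamma\mathbf 1\{T=J\}$ | $F(T)-f_{\mu_*}(T)\mathbf 1\{T\not\subseteq J\}$ |

Since $F(\{j\})\le2^{q-1}|\sigma|\le1/2$, the filler masses are at least $1/2$. They do not affect sets with two or more elements.

A non-spanning $T$ has $F(T)\ge f_\sigma(T)\ge\gamma+f_{\mu_*}(T)$. The bottom row is therefore at least $\gamma$ on $J$ and on all non-spanning sets, and is zero elsewhere.

The two rows agree at $J$. Any other spanning set contains a transversal different from $J$, so there the rows differ by at most $2\gamma g(y)$. On non-spanning sets they differ by at most $\gamma g(v)\le\gamma g(y)$. Lemma 7 completes the proof. ∎

We will use the following standard formula. For Poisson processes with intensities $\alpha=h\alpha_0$ and $\alpha_0$, the Kullback–Leibler divergence is
$$\int(h\log h-h+1)\,d\alpha_0\le\int(h-1)^2\,d\alpha_0. \tag{9}$$
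When applying it, we reveal every shock, the term of (8) or the filler that produced it, and its set before blocks were deleted. This can only increase the divergence.

## 7. The statistical lower bound

Put $k=n\gamma u_0=4^{1/\rho}\ell\,n/n_0$. We show that the conclusion of Theorem 1(b) holds in each of two cases:

1. $k\le\ell/8$;
2. $\xi\ge\xi_0$ and $k\le\ell\xi/(260\log\xi)$, where $\xi_0$ is a large absolute constant.

Together these prove Theorem 1(b). The first case uses only disjoint groups and $D\ge2$, so it also completes Theorem 1(c).

In both cases we concatenate independent pieces with independent priors, and make any unused coordinates independent. The optimal Bayes probability of solving all pieces is then the product of the optimal probabilities for the individual pieces.

### Case 1

On a pair $\{1,2\}$, give each singleton rate $1-\gamma$ at all times, and give the pair rate $\gamma$ for $y>u_0$. For $y\le u_0$, add either rate $\gamma$ on the pair or rate $\gamma$ on each singleton. By Lemma 7, both laws satisfy (A1) and (A2). Their groups differ.

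Under either law, no added shock occurs in the whole sample with probability at least
$$(1-u_0)^{2n\gamma}\ge e^{-4k}\ge d^{-1/2}.$$
Conditionally on this, the two sample distributions coincide. Under the uniform prior, the Bayes error is therefore at least $d^{-1/2}/2$. With $\lfloor d/2\rfloor$ independent pairs, the success probability is at most $\exp(-\sqrt d/6)$.

### Case 2

*Parameters.* Set
$$\lambda=\frac{\xi}{260\log\xi},\qquad v=\frac{u_0}{8\lambda},\qquad Q=\frac1{g(v)}=(8\lambda)^\rho,\qquad q=\Big\lfloor\frac L{\log\xi}\Big\rfloor.$$
Let $D'=\min(D,\sqrt d)$ and $M=\lfloor\sqrt{D'}\rfloor$. We have $\xi\le L$, $D\ge L^2$, and $\sqrt d\ge e^{L/2}\ge L^2/4$. For large $\xi_0$ it follows that
$$\lambda\ge1,\qquad 4Q\le\xi,\qquad 2\le q\le L/2\le\sqrt{D'},\qquad M\ge D^{1/5}.$$
Consequently,
$$qM\le D',\qquad\gamma(4Q)^q\le1,\qquad q\log M\ge\frac{L\log D}{10\log\xi}=26\lambda\ell. \tag{10}$$

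*Construction.* Let $\pi$ be the law of a random subset of $V$ containing each element independently with probability $1/Q$. For a transversal $J$, let
$$\pi_J=\pi(\,\cdot\mid S\supseteq J)=Q^q\mathbf 1\{S\supseteq J\}\,\pi.$$
Apply Lemma 8 with
$$\mu_y=\gamma(1-g(y))\pi_J+\gamma g(y)Q^q\pi,\qquad\mu_*=\gamma\pi_J,\qquad\bar\mu=2^{-q-1}\pi.$$
By (10), both $\mu_y$ and $\mu_*$ are at most $\gamma Q^q\pi\le\bar\mu/2$, and $|\bar\mu|+\gamma\le2^{-q}$. We have $f_{\mu_y}(J)=\gamma$. Any other transversal has $f_{\mu_y}(J')\le\gamma/Q+\gamma g(y)\le2\gamma g(y)$. Condition (ii) is immediate.

Choose $J$ uniformly among the $M^q$ transversals. Let $H$ be the event that the term $\gamma\delta_J$ in (8) produces no shock in any of the $n$ observations. It is independent of $J$ and of all other shocks, and
$$P(H)=(1-v)^{n\gamma}\ge e^{-2n\gamma v}\ge d^{-1/4}.$$

*Information in the other shocks.* Define a reference process by deleting $\gamma\delta_J$ and every occurrence of $\pi_J$ from (8). Keep the fillers for $y>v$, and give every $j$ the filler mass $1-F(\{j\})+\gamma/Q$ for $y\le v$. This process does not depend on $J$. It agrees with the true process for $y\ge u_0$.

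Conditionally on $H$, there are three contributions to (9) at a time $y<u_0$.

- *The term $\mu_y$, for $y>v$.* It differs from its reference only on $\{S\supseteq J\}$. There it has mass $\gamma$ and density ratio $1/g(y)$, so it contributes at most $\gamma\log(1/g(y))$.
- *The terms with $A\ne\emptyset$.* Each differs from its reference by at most $\gamma\pi_J$, and the reference is at least $2^{-q-2}\pi$. Together they contribute at most $2^q\cdot2^{q+2}\gamma^2Q^q\le4\gamma$.
- *The fillers, for $y\le v$.* They differ only at the $q$ elements of $J$, and contribute at most $2q\gamma^2\le\gamma$.

Since $1/(1-y)\le2$ on $(0,u_0)$, the divergence for the whole sample is at most
$$2n\gamma\int_0^{u_0}\big(5+\rho\log(u_0/y)\big)\,dy\le12k\le12\lambda\ell.$$

The mutual information with $J$ is at most the average divergence from any fixed reference. By Fano's inequality and (10), the error probability given $H$ is at least
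$$1-\frac{12\lambda\ell+\log2}{q\log M}\ge\frac12.$$
The Bayes error for one piece is therefore at least $d^{-1/4}/2$.

Since $|V|\le\min(D,\sqrt d)$, we can use $\lfloor\sqrt d\rfloor$ independent pieces and remain in $\mathcal P$. Recovering $\mathcal M$ recovers every planted transversal. Its probability is thus at most $\exp(-d^{1/4}/4)$. This completes the proof of Theorem 1. ∎

## 8. The computational lower bound

We prove Theorem 2(b). Encoding satisfiability as a zero-sum problem follows Pătraşcu and Williams [16]. Creating a gap by hashing is related to the hardness results for gap covering and set intersection in [12, 5]. Lemma 8 turns this gap into a law in $\mathcal P$ that can be approximately sampled without knowing its groups.

Let $c=\min(1,c_1/13)$, and suppose an algorithm as in Theorem 2(b) exists. Put $q=\lfloor1/(2\rho\kappa)\rfloor$, so that $q\ge2$ and $q\ge1/(4\rho\kappa)$. Constants below may depend on $\rho$, $\kappa$, $B$ and the algorithm.

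*Step 1: a unique zero-sum transversal.* Take a 3-CNF formula with $m$ clauses and $N\le3m$ variables. Add a system of uniformly random affine equations over $\mathbb F_2$, with the number of equations uniform on $\{2,\dots,N+1\}$. If the formula is satisfiable, exactly one satisfying assignment obeys the system with probability at least $1/(8N)$. This is the Valiant–Vazirani lemma [19]; see also [1, Ch. 17].

Split the clauses into $q$ parts of size at most $\lceil m/q\rceil$. Let $V_p$ consist of the assignments to the variables of part $p$ that satisfy that part. Give each element $j$ a vector $z_j$ over $\mathbb F_2$, with the following coordinates.

- There is one coordinate for each variable and each pair of parts containing it. Elements of those two parts enter their value of the variable. All other elements enter $0$.
- There is one coordinate for each affine equation. Assign each variable to one part containing it. Each element enters the contribution of the variables assigned to its part. Elements of $V_1$ also add the constant term.

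Pad each block to size $M=8^{\lceil m/q\rceil}$. Dummy elements of $V_p$ have a $1$ in a new coordinate reserved for that block.

The transversals with $\sum_{j\in J}z_j=0$ correspond bijectively to the satisfying assignments that obey the system. Suppose for now that there is exactly one, $J$.

*Step 2: a law with group $J$.* Put $d=qM$ and $\gamma=1/d$. We may assume the algorithm receives $n=\lceil C\gamma^{-\kappa}n_0\rceil$ observations, for a constant $C$. Let $v=1/(n\gamma\ell)$, and let $Q=2^h$ be the largest power of two not exceeding $d^{2\rho\kappa}$. Since $u_0/v=\Theta(d^\kappa\ell^2)$, we have $v<u_0$ and $1/Q\le g(v)$ for large $d$.

Draw a uniformly random linear map $\Phi$ from the space of the vectors $z_j$ to $\mathbb F_2^h$. Independently, draw $w_1,\dots,w_q\in\mathbb F_2^h$ uniformly subject to $\sum_pw_p=0$. Put
$$S=\bigcup_{p=1}^q\{j\in V_p:\Phi z_j=w_p\},\qquad\mu=\gamma Q^{q-1}\operatorname{Law}(S).$$
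For any transversal $J'$,
$$f_\mu(J')=\gamma\,P\Big(\Phi\sum_{j\in J'}z_j=0\Big)=\begin{cases}\gamma,&J'=J,\\ \gamma/Q,&J'\ne J.\end{cases}$$

Apply Lemma 8 with $\mu_y=\bar\mu=\mu$, and with $\mu_*$ the restriction of $\mu$ to $\{S\supseteq J\}$. Condition (i) follows from the display. For $j\notin J$, the set $J\cup\{j\}$ contains another transversal, so $f_{\mu_*}(\{j\})\le\gamma/Q$. This gives (ii). Finally, for large $d$,
$$|\mu|+\gamma\le d^{-2\rho\kappa}+d^{-1}\le2^{-q}.$$
We obtain a law $P_J\in\mathcal P(d,d,1/d,\rho,B)$ with $J\in\mathcal M$.

*Step 3: sampling without knowing $J$.* For $y>v$, the intensity (8) is an explicit nonnegative combination of $\mu$, $\delta_V$ and their images under block deletion. The filler masses are also explicit, since
$$F(\{j\})=(2^{q-1}-1)\gamma(Q^{q-2}+1).$$
For $y\le v$, use instead the intensity $\sum_{A\ne\emptyset}\sigma^A$ with those same fillers. Call the resulting law $\tilde P$. Its definition does not involve $J$.

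Under $P_J^{\otimes n}$, the term $\gamma\delta_J$ produces a shock with probability at most $2n\gamma v=2/\ell$. For the remaining shocks, use (9), the bound $\mu_*\le\sigma$, and the fact that fillers have mass at least $1/2$. Their divergence from the shocks of $\tilde P^{\otimes n}$ is at most
$$2nv\,(2^q\gamma+2d\gamma^2)=2(2^q+2)/\ell.$$
By Pinsker's inequality, $P_J^{\otimes n}$ and $\tilde P^{\otimes n}$ are at total variation distance $o(1)$.

On the time scale $-\log(1-y)$, the shocks of $\tilde P$ have piecewise constant rates. The non-filler shocks have total rate at most $2$, and each takes time $d\operatorname{poly}(m)$ to generate. With probability $1-o(1)$, all $nd$ entries are determined by time $3\log(nd)$. Computing with $O(\log d)$ bits gives their ranks and rounded values with probability $1-o(1)$. The sample can thus be generated in time
$$nd\operatorname{poly}(m)=O(d^{5/\rho})=O(d^{c/(\rho\kappa)}).$$

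*Step 4: deciding the formula.* Run the assumed algorithm on this sample, stopping it at its time bound. Accept if its output contains a zero-sum transversal.

An unsatisfiable formula is never accepted. A satisfiable formula is accepted with probability at least $(2/3-o(1))/(8N)$. Repeating $O(m)$ times decides 3-SAT with bounded error. The total time is
$$\operatorname{poly}(m)\,d^{c/(\rho\kappa)}\le\operatorname{poly}(m)\,d^{4cq}=\operatorname{poly}(m)\,2^{12cm}=O(2^{c_1m}).$$
This contradicts ETH. ∎
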